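\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bW}{\bar W}
\newcommand{\bV}{\bar V}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\newcommand{\idea}[1]{\medskip\noindent\underline{\textsc{#1}}}
\allowdisplaybreaks

\title{Sharp Global Stability of the Falkner-Skan Profiles\\ for the Stationary Prandtl Equations}
\author{Claude}
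\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate at which solutions of the stationary Prandtl system with outer flow $x^m$ approach the Falkner-Skan profile. For every $m\ge0$ and data of any size, we prove $u-u_{FS}=x^{-\gamma}(A\Phi+o(1))$. The exponent $\gamma(m)$ comes from a principal eigenvalue, $\Phi$ is a positive self-similar profile, and $A$ is a strictly increasing function of the datum. For $m>0$ one has $1+2m<\gamma<1.19+2.19m$; the previous exponent, for small data, was $\frac12+\frac32m-\frac1{200}$. We assume only that one moment of the datum is finite. This is also necessary when the datum approaches the outer flow from one side. The results extend to non-separating solutions under an adverse pressure gradient, for all $m>m_*\approx-0.0904$. For $-1<m<m_*$, no datum bounded by the outer flow stays attached.
\end{abstract}

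\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

We study the stationary Prandtl system beneath the outer flow $u_E(x)=x^m$:
\begin{align}\label{Pr}
\left.\begin{aligned}
&u\p_xu+v\p_yu-\p_y^2u=mx^{2m-1}\\
&\p_xu+\p_yv=0\\
&u|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to\infty}u=x^m\\
&u|_{x=1}=u_{IN}(y)
\end{aligned}\ \right|\ (x,y)\in(1,\infty)\times\mathbb R_+ .
\end{align}
Where $u>0$, this is a degenerate parabolic evolution in $x$. The pressure gradient is favorable if $m\ge0$ and adverse if $m<0$.

We call a solution on $1\le x<X$ \emph{attached} if it has the following properties.
\begin{itemize}
\item The function $u$ is continuous on $[1,X)\times[0,\infty)$. For $x>1$, the functions $u_x,u_y,u_{yy},v,v_y$ are continuous in $y>0$, and $u_x$ is locally bounded up to $y=0$.
\item For $x$ in any compact subset of $[1,X)$, we have $u\asymp\min(y,1)$, and $u\to x^m$ uniformly as $y\to\infty$.
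\end{itemize}
It is \emph{global} if $X=\infty$. Such solutions are supplied by the following classical result.

\begin{theorem}[Oleinik, {\cite[Theorem 2.1.1]{OS}}]\label{thm:Ol}
Let $u_{IN},u_{IN}',u_{IN}''$ be bounded and H\"older continuous. Assume $u_{IN}>0$ for $y>0$, $u_{IN}(0)=0<u_{IN}'(0)$, $u_{IN}(\infty)=1$, and $u_{IN}''(y)+m=O(y^2)$. Then there is an attached solution on some interval $[1,X)$. It is global if $m\ge0$.
\end{theorem}

We call these \emph{Oleinik data}. The analogous statement holds from any starting section. For favorable pressure, these solutions are smooth for $x>1$ \cite{WZreg}. Under an adverse pressure gradient the layer may separate; see \cite{DM,SWZ,DGIM}. Our subject is the behavior as $x\to\infty$ of the solutions that remain attached.

\subsection{The Falkner-Skan Profiles and Main Results}

For $m>-1$ set
\[
\beta=\frac{2m}{m+1},\qquad \eta=\frac{y}{x^{(1-m)/2}},\qquad \xi=\sqrt{\tfrac{m+1}2}\,\eta .
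\]
The function $u_{FS}=x^mf'(\xi)$ is a self-similar solution of \eqref{Pr} when
\begin{equation}\label{FS}
f'''+ff''+\beta(1-f'^2)=0,\qquad f(0)=f'(0)=0,\qquad f'(\infty)=1 .
\end{equation}
We use the following classical facts; see \cite[Ch.~XIV]{Hartman} and \cite{IK,Hastings}. There is $\beta_*<0$, numerically $\beta_*\approx-0.1988$, such that for each $\beta\ge\beta_*$ problem \eqref{FS} has exactly one solution with $0<f'<1$ on $(0,\infty)$ and $1-f'$ exponentially decaying. This solution has $f''>0$ on $(0,\infty)$, and $1-f'$ and $f''$ are $O(e^{-c\xi^2})$. Moreover, $f''(0)>0$ if $\beta>\beta_*$, and $f''(0)=0$ if $\beta=\beta_*$. From now on $f$ is this solution, and $m_*=\beta_*/(2-\beta_*)\approx-0.0904$.

Serrin \cite{Serrin} proved that $u_{FS}$ attracts the solutions of \eqref{Pr} when $m\ge0$. The rate of attraction has since been studied in two regimes.

\medskip\noindent\underline{Blasius ($m=0$):} Iyer \cite{IyerBl} and Wang and Zhang \cite{WZ} obtained rates close to $x^{-1/2}$. Jia, Lei and Yuan \cite{JLY} proved the optimal rate $x^{-1}$, both for small perturbations and for data with $0\le u_{IN}\le1$ and $|u_{IN}-1|\lesssim y^{-4}$. Gao and Zhao \cite{GZ} proved it for data with Gaussian tails, with derivative bounds for small or concave data.

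\medskip\noindent\underline{Wedge flows ($m>0$):} The best result known to us is the following.

\begin{theorem}[Iyer, \cite{IyerFS}]\label{thm:Iyer}
Let $m\ge0$. Suppose that $(u_{IN}-u_{FS}(1,\cdot))\jb y^{M_0}$ is small in $H^{3k_0}$, for suitable $k_0,M_0$, and that the corner compatibility conditions hold to order $k_0$. Then for $k\le k_0-2$ and $j\le1$,
\[
|\p_x^k\p_y^j(u-u_{FS})|\jb\eta^{M_0-k-2j-2}\lesssim x^{-(\frac12+\frac32m-\frac1{200})-k-\frac j2(1-m)} .
\]
\end{theorem}

The sharp rate is left as an open question in \cite{IyerFS}. The eigenvalues of the linearized problem were studied numerically by Chen and Libby \cite{CL}. A remark in \cite{GZ} indicates, without proof, that the principal eigenvalue should give the sharp rate for $m>0$. We answer three questions.
\begin{itemize}
\item[(Q1)] What are the exact rate and the leading term?
\item[(Q2)] Which data scatter at this rate?
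\item[(Q3)] For which $m$ does the Falkner-Skan profile attract?
\end{itemize}

Let $m>m_*$ and $E(\xi)=\exp\int_0^\xi f$. Define
\begin{equation}\label{kappa}
\kappa=1+\min_{\zeta(0)=0}\frac{\int_0^\infty\big(\zeta_\xi^2/f'+\beta(f'^{-2}-1)\zeta^2\big)E^{-1}\ud\xi}{\int_0^\infty\zeta^2E^{-1}\ud\xi},
\qquad \gamma=m+\frac{m+1}2\kappa .
\end{equation}
Fix a positive minimizer $\zeta$, and put
\begin{equation}\label{Phi}
\varphi=\frac\zeta E,\qquad \Phi(\xi)=\frac{\varphi}{2f'}+f''\int_0^\xi\frac{\varphi}{2f'^2}\ud\xi'>0\quad(\xi>0).
\end{equation}
Lemma \ref{lem:eig} shows that $\kappa=2$ and $\gamma=1$ when $m=0$, and that
\begin{align*}
&2<\kappa<\tfrac{3+\sqrt3}2, && 1+2m<\gamma<1.19+2.19m &&(m>0),\\
&1-2\beta<\kappa<2, && \tfrac{1-m}2<\gamma<1+2m &&(m_*<m<0).
\end{align*}
We compare two velocity profiles by comparing their values at equal values of the stream function $\psi=\int_0^yu$.

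\begin{theorem}[Sharp Scattering, $m>m_*$]\label{thm:1}
Let $u$ be a global attached solution of \eqref{Pr}.
\begin{itemize}
\item[(a)] Assume
\begin{equation}\label{T}
\int_0^\infty|u_{IN}(y)-1|\,y^{\kappa-1}\ud y<\infty .
\end{equation}
Then there is $A\in\mathbb R$ such that
\begin{equation}\label{main}
\lim_{x\to\infty}\ \sup_{y\ge0}\big|x^{\gamma}(u-u_{FS})-A\Phi(\xi)\big|=0 .
\end{equation}
All derivatives of this difference with respect to $(\log x,\xi)$ also tend to zero, locally uniformly in $\xi\in[0,\infty)$.
\item[(b)] Let two such solutions satisfy \eqref{T}. If their data are distinct and $u^{(1)}_{IN}\ge u^{(2)}_{IN}$ at equal values of $\psi$, then $A^{(1)}>A^{(2)}$.
\item[(c)] If exactly one of the two integrals $\int_0^\infty(u_{IN}-1)_\pm\,y^{\kappa-1}\ud y$ is finite, then
\[
\limsup_{x\to\infty}x^\gamma\|u-u_{FS}\|_{L^\infty_y}=\infty.
\]
\end{itemize}
\end{theorem}

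\begin{theorem}[Weighted Estimates, $m>m_*$]\label{thm:2}
Let $u$ be a global attached solution with $|u_{IN}-1|\lesssim\jb y^{-M}$ for some $M>\kappa$. Then for all $k,j\ge0$ and $x\ge2$,
\[
|\p_x^k\p_y^j(u-u_{FS})|\,\jb\eta^{M-k}\lesssim x^{-\gamma-k-\frac j2(1-m)} .
\]
\end{theorem}

For $m\ge0$, every Oleinik datum generates a global attached solution. For $m<0$ this requires an additional hypothesis.

\begin{theorem}[Adverse Pressure Gradients]\label{thm:3}
\leavevmode
\begin{itemize}
\item[(a)] Let $m_*<m<0$. There is $\eps_*>0$ such that an Oleinik datum satisfying \eqref{T} generates a global attached solution whenever
\[
u_{IN}\ge(1-\eps_*\jb\psi^{-1})\,u_{FS}(1,\cdot)\quad\text{at equal values of }\psi .
\]
This inequality holds, in particular, if $|u_{IN}(y)-u_{FS}(1,y)|\le\eps\,y\jb y^{-2}$ with $\eps$ small.
\item[(b)] Let $-1<m<m_*$. There is no global attached solution with $u_{IN}\le1$.
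\end{itemize}
\end{theorem}

\begin{remark}\textit{Comparison with Theorem \ref{thm:Iyer}:} Theorem \ref{thm:2} needs no smallness and no higher regularity or compatibility, and $M=3$ is admissible for every $m$. It gains more than $\frac12(1+m)$ in the exponent. For the stagnation flow $m=1$, the exponent rises from $1.995$ to a number in $(3,3.37)$. Since there is no smallness threshold, the basin of attraction does not shrink as $m\to\infty$.
\end{remark}

\begin{remark}\textit{Sharpness of the rate:} The profile $u_{FS}$ has $A=0$. Add a small, smooth, nonnegative, compactly supported bump to $u_{FS}^2(1,\cdot)$, regarded as a function of $\psi>0$. The new datum equals $u_{FS}$ near the wall and is close to it in every polynomially weighted Sobolev norm. By Theorem \ref{thm:1}(b) it has $A>0$. Hence $\gamma$ cannot be improved even in the class of Theorem \ref{thm:Iyer}. More generally, any ordered family of data has at most one member with $A=0$.
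\end{remark}

\begin{remark}\textit{Sharpness of the hypothesis:} If $u_{IN}-1$ has one sign for large $y$, then \eqref{T} is necessary and sufficient for the rate $x^{-\gamma}$. For $m=0$ the condition is $\int|u_{IN}-1|y\ud y<\infty$, which is weaker than the hypotheses of \cite{JLY,GZ}.
\end{remark}

\begin{remark}\textit{What is not covered:} We do not treat the endpoint $m=m_*$, where the wall shear of the profile vanishes. We have no closed formula for $\kappa$ when $m\ne0$. The implicit constants depend on the solution. Our method uses the scalar structure of \eqref{Pr}, and does not replace the energy method of \cite{IyerFS} in applications to Navier-Stokes.
\end{remark}

\subsection{Main Ideas}

As in \cite{Serrin,JLY,GZ}, we use von Mises variables, in self-similar form.

\idea{Porous Medium Form \& the Adjoint Weight:} The velocity solves a porous medium equation. Consequently, the difference of two solutions solves a linear equation whose adjoint contains no derivative of either solution. We test against a small correction of the adjoint eigenfunction $\zeta$, which gives the sharp $L^1$ rate with no loss. The growth $\zeta\sim y^{\kappa-1}$ explains \eqref{T}. Weighted $L^1$ bounds were used for the Blasius flow in \cite{JLY}, and testing against an adjoint eigenfunction is the general relative entropy method of \cite{MMP}.

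\idea{Sliding Barriers:} The $L^1$ argument needs some initial rate of convergence. Translation in $\psi$ is a symmetry, and it becomes a contraction in self-similar variables. We therefore use shifted profiles as barriers, in the manner of Fife and McLeod \cite{FM}. These barriers are strictly ordered with the solution at the wall and do not use concavity. This is why they work for $m<0$.

\idea{Backward Test Functions:} One family of compactly supported adjoint subsolutions shows that mass does not escape to infinity and that all of it reaches a fixed bounded region. This yields the profile, the strict monotonicity of $A$, and the necessity of \eqref{T}.

\idea{Smoothing at the Wall:} All derivatives of the perturbation are bounded linearly by its size, up to the wall. This is a quantitative counterpart of \cite{WZreg}, valid for either sign of the pressure gradient. It starts from Krylov's boundary oscillation argument \cite{Krylov}.

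\section{The Self-Similar Systems}\label{sec:2}

Until Section \ref{sec:sep} we assume $m>m_*$. We write $\beta_-=\max(-\beta,0)$, and $\int$ stands for $\int_0^\infty\ud z$. The standard interior parabolic estimates that we use (Krylov-Safonov, weak Harnack, Schauder, local boundedness) can be found in \cite{Lieberman}.

\subsection{Von Mises Variables}

Set
\[
s=\tfrac{m+1}2\log x,\qquad z=\sqrt{\tfrac{m+1}2}\,x^{-\frac{m+1}2}\psi,\qquad V(s,z)=x^{-m}u,\qquad W=V^2 .
\]
Then $\p_\xi z=V$. The von Mises equation $(u^2)_x=u(u^2)_{\psi\psi}+2mx^{2m-1}$ becomes
\begin{equation}\label{eq:W}
\cF[W]:=W_s-\sqrt W\,W_{zz}-zW_z-2\beta(1-W)=0 .
\end{equation}
For an attached solution, $W$ is continuous, $W\asymp\min(z,1)$, and $W\to1$ as $z\to\infty$, locally uniformly in $s\ge0$. By interior regularity, $W$ is smooth for $s,z>0$.

The Falkner-Skan profile is the steady state $\bW=\bV^2$ defined by $\bV(f(r))=f'(r)$. We also use $r=f^{-1}(z)$ as a coordinate. Since $\bW'=2f''$ and $\bW''=2f'''/f'$, we have
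\[
\bW\asymp\min(z,1),\qquad \bW'>0\text{ on }[0,\infty),\qquad|\bW''|\lesssim z^{-1/2}.
\]
The function $1-\bW$ and its derivatives have Gaussian decay.

Put $\phi=W-\bW$ and $\omega=\phi/\bW$. Then
\begin{equation}\label{eq:phi}
\phi_s=V\phi_{zz}+z\phi_z+\Big(\frac{\bW''}{V+\bV}-2\beta\Big)\phi .
\end{equation}
In terms of $V$, equation \eqref{eq:W} reads $V_s=\frac12(V^2)_{zz}+zV_z+\beta(V^{-1}-V)$. The difference $h=V_1-V_2$ of two solutions therefore satisfies
\begin{equation}\label{eq:h}
h_s=(\mathbf ah)_{zz}+zh_z-\mathbf bh,\qquad \mathbf a=\frac{V_1+V_2}2,\qquad \mathbf b=\beta\Big(1+\frac1{V_1V_2}\Big).
\end{equation}

\subsection{The Principal Eigenvalue}

The linearizations of \eqref{eq:phi} and \eqref{eq:h} are
\[
L=\bV\p_z^2+z\p_z+\frac{\bW''}{2\bV}-2\beta,\qquad \cL h=(\bV h)_{zz}+zh_z-\beta(1+\bW^{-1})h .
\]
Regard $E,\zeta,\varphi$ as functions of $z=f(\xi)$, so that $E'/E=z/\bV$. The steady equation gives
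\begin{equation}\label{conj}
L(2\bV h)=2\bV\cL h,\qquad L(\chi/E)=E^{-1}\cL^*\chi,
\end{equation}
where $\cL^*$ is the formal adjoint with respect to $\ud z$. Set
\[
\lambda=\kappa+2\beta,\qquad \bar h=\frac\varphi{2\bV},\qquad\text{so that}\qquad x^me^{-\lambda s}=x^{-\gamma}.
\]
The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:eig}
We have $\beta_*>-\frac12$. The minimum in \eqref{kappa} is attained by a positive function, and
\begin{gather*}
\cL^*\zeta=-\lambda\zeta,\qquad L\varphi=-\lambda\varphi,\qquad \cL\bar h=-\lambda\bar h,\\
\zeta\asymp z\jb z^{\kappa-2},\qquad |z\zeta'|\lesssim\zeta,\qquad \bV|\zeta''|\lesssim\jb z^{\kappa-1}.
\end{gather*}
Moreover $\lambda>1$, the number $\kappa-2$ has the sign of $\beta$, and $\kappa<\frac{3+\sqrt3}2$.
\end{lemma}

In particular, $\kappa-1>2\beta_-$ and $1>2\beta_-$.

\subsection{Two Maximum Principles}

\begin{lemma}\label{lem:comp}
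Let $D=\{s_1\le s\le s_2,\ z_1(s)\le z\le z_2\}$, where $z_1\ge0$ is continuous and $z_2\le\infty$. Let $W_1,W_2\ge0$ be bounded and continuous on $D$, and satisfy $\cF[W_1]\le0\le\cF[W_2]$ classically inside. Assume that $\inf_DW_2>0$, and that one of $\p_z^2W_1,\p_z^2W_2$ is bounded on $\{W_1>W_2\}$. Suppose $W_1\le W_2$ on the parabolic boundary and, if $z_2=\infty$, that $(W_1-W_2)_+\to0$ uniformly as $z\to\infty$. Then $W_1\le W_2$ in $D$.
\end{lemma}

\begin{proof}
For $\{i,j\}=\{1,2\}$, the function $d=W_1-W_2$ satisfies
\[
d_s\le\sqrt{W_i}\,d_{zz}+zd_z+\Big(\frac{\p_z^2W_j}{\sqrt{W_1}+\sqrt{W_2}}-2\beta\Big)d .
\]
For one choice of $j$, the last coefficient is bounded where $d>0$. Hence $e^{-\Lambda s}d$ has no positive maximum when $\Lambda$ is large.
\end{proof}

For $0<\theta\le\frac12$, let $B_\theta(z)=z-z^{1+\theta/2}$, and write $B=B_{1/2}$.

\begin{lemma}\label{lem:lin}
Let $\cP=\p_s-V\p_z^2-z\p_z-c$, where $V\ge\sqrt z/K$ and $|c|\le Kz^{\theta-3/2}$ for $z\le1$. There is $z_0=z_0(K,\theta)>0$ such that, on $0<z\le z_0$,
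\[
\cP z^{1/2}\gtrsim z^{-1},\qquad \cP B_\theta\gtrsim z^{(\theta-1)/2}.
\]
Moreover, $\cP$ obeys the maximum principle for continuous functions on $[s_1,s_2]\times[0,z_0]$.
\end{lemma}

\begin{proof}
For each of $z^{1/2}$, $B_\theta$ and $1+z^{\theta/2}$, the term $-V\p_z^2$ is positive and dominates the others as $z\to0$. The third function is thus a strict supersolution bounded below by $1$. Dividing by it gives the maximum principle.
\end{proof}

\section{Smoothing Estimates}\label{sec:3}

\begin{proposition}\label{prop:smooth}
Let $0<\tau\le1$. Let $W$ solve \eqref{eq:W} for $s_0-\tau\le s\le s_0$, with $K^{-1}\le W/\bW\le K$.
\begin{itemize}
\item[(i)] Let $0<z_0\le1$ and $z\ge z_0$, and put $I(s)=\{z':|e^{s-s_0}z'-z|<z_0/2\}\subset(z/2,5z)$. Then
\[
|\p_s^k\p_z^j\phi(s_0,z)|\le C\jb z^k\sup_{s_0-\tau\le s\le s_0}\int_{I(s)}|\phi(s,z')|\ud z' .
\]
\item[(ii)] If $|\omega|\le\eps\jb z^{-M}$ on this strip, where $M\ge0$, then for all $r\ge0$,
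\[
|\p_s^k\p_r^j\omega(s_0,r)|\le C\eps\jb r^{k-M}.
\]
\end{itemize}
The constants depend only on $k,j,\tau,K,\beta$, and on $z_0$ or $M$.
\end{proposition}

\begin{proof}
The variable $e^{s-s_0}z'$ removes the drift, and \eqref{eq:W} is uniformly parabolic on the box described by $I(s)$. The Krylov-Safonov and Schauder estimates bound all derivatives of $W$ on a smaller box. So \eqref{eq:phi} is a linear equation with smooth, uniformly bounded coefficients. Interior estimates for it give (i); each $\p_s$ costs a factor $\jb z$ on returning to the original variables.

This proves (ii) away from the wall. Near the wall we may take $M=0$ and $\eps\le K$. Each estimate below holds for small $z$, on a time interval ending at $s_0$ that is slightly shorter than the previous one.

\step{Step 1: Scale-invariant bounds.} Rescale the box $(s_1-z_1^{3/2},s_1]\times(z_1/2,2z_1)$ to unit size, and divide $W$ by $z_1$. The equation is again uniformly parabolic, so the preceding argument gives
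\begin{equation}\label{scal}
|\p_s^l\p_z^iW|\lesssim z^{1-i-3l/2},\qquad|\p_s^l\p_z^i\phi|\lesssim\eps z^{1-i-3l/2}.
\end{equation}

\step{Step 2: We have $|W_{zz}|\lesssim z^{\theta-1}$ for some $\theta\in(0,\frac12]$.} By \eqref{scal}, $W_s-VW_{zz}$ is bounded. Choose $T\ge1$ with $V\ge3\sqrt z/T$. Let $a_\rho$ and $b_\rho$ be the infimum and supremum of $W/z$ on $(s_1-4T\rho^{3/2},s_1]\times(0,\rho)$. Rescale this cylinder to $(t,Z)\in(-4T,0]\times(0,1)$, and set $\widetilde W=W/\rho$. For a suitable $C$, the functions
\[
w_1=\widetilde W-a_\rho Z+C\rho^{1/2}(Z-Z^{3/2}),\qquad w_2=b_\rho Z-\widetilde W+C\rho^{1/2}(Z-Z^{3/2})
\]
are nonnegative supersolutions of $\p_t-\widetilde W^{1/2}\p_Z^2$.

Their sum is at least $(b_\rho-a_\rho)Z$. So one of them, say $w$, is at least $(b_\rho-a_\rho)/8$ on half of the box $(-\frac72T,-3T)\times(\frac14,\frac34)$. The weak Harnack inequality gives $w\ge c(b_\rho-a_\rho)$ on $[-2T,0]\times\{\frac12\}$.

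For $t_1\in[-T,0]$, the function $Z+Z^{3/2}-(t-t_1)^2/T^2$ is a subsolution on $[t_1-T,t_1]\times[0,\frac12]$, because $2/T\le9/(4T)$. It is at most $1$, and it is nonpositive on $Z=0$ and on $t=t_1-T$. Hence $w(t_1,Z)\ge c(b_\rho-a_\rho)Z$ for $Z\le\frac12$. It follows that
\[
b_{\rho/4}-a_{\rho/4}\le(1-c)(b_\rho-a_\rho)+C\rho^{1/2}.
\]
Iteration gives $b_\rho-a_\rho\lesssim\rho^\theta$. Thus on each box of Step 1 there is a constant $\alpha$ with $|W-\alpha z|\lesssim z_1^{1+\theta}$. The Schauder estimate for $W-\alpha z$ on the rescaled box proves the claim.

\step{Step 3: We have $|\p_s^n\phi|\lesssim\eps z$ for all $n$.} This holds for $n=0$. Assume it for all orders $j\le n-1$. On a rescaled box, $\p_s^j\phi$ is $O(\eps z)$ in $C^0$. By \eqref{scal} it is $O(\eps z^{1-3j/2})$ in every $C^N$. Interpolation makes it $O(\eps z^{3/4})$ in $C^2$, that is,
\begin{equation}\label{interp}
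z^{3/2}|\p_s^{j+1}\phi|+z|\p_s^j\phi_z|+z^2|\p_s^j\phi_{zz}|\lesssim\eps z^{3/4}\qquad(j\le n-1).
\end{equation}

Let $\Delta$ be either $\p_s$ or a backward difference quotient in $s$, and put $q=\Delta\p_s^{n-1}W$. The induction hypothesis gives $\p_s^iV=O(\eps\sqrt z)$ for $1\le i\le n-1$. For $n\ge2$ it also gives $\Delta\p_s^{n-1}V=q/(2V)+O(\eps\sqrt z)$. For $n=1$, $\Delta V$ is $q$ divided by a sum of two values of $V$. Applying $\Delta\p_s^{n-1}$ to \eqref{eq:W} and using Step 2, we obtain
\[
\cP q=G,\qquad |c|\lesssim z^{\theta-3/2},\qquad |G|\lesssim\eps\sqrt z\,\max_{j\le n-1}\,\sup_s|\p_s^jW_{zz}| ,
\]
with $\cP$ as in Lemma \ref{lem:lin}.

First take $\Delta$ to be a difference quotient. Then $q$ is continuous and vanishes at the wall. By \eqref{interp}, $|q|+|G|\lesssim\eps z^{-3/4}$, uniformly in the step size. Multiply $q$ by a cutoff in $s$ and compare with $C\eps z^{1/2}$. Letting the step tend to zero gives $|\p_s^n\phi|\lesssim\eps z^{1/2}$.

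Now differentiate the identity $W_{zz}=V^{-1}(W_s-zW_z-2\beta(1-W))$. This gives $|\p_s^jW_{zz}|\lesssim z^{-1/2}$ for $j\le n-1$. So for $\Delta=\p_s$ we have $|q|+|G|\lesssim\eps$, and $q$ vanishes at the wall. A second cutoff and comparison with $C\eps B_\theta$ complete the induction.

\step{Step 4: Derivatives in $r$.} Put $P=\phi_z$. In the variables $(s,r)$, equation \eqref{eq:phi} becomes
\[
\sqrt{1+\omega}\,P_r=f'^2(\omega_s+2\beta\omega)-fP-\frac{2f'''\omega}{1+\sqrt{1+\omega}},\qquad \omega=\frac1{f'^2}\int_0^rf'P\ud r' .
\]
By Step 3 and \eqref{interp}, all $s$-derivatives of $\omega$ and $fP$ are $O(\eps)$. The first identity shows the same for $P_r$, and hence for $P$.

Since $f'(r)/r$ is smooth and positive, the map $P\mapsto\omega$ in the second identity is bounded on $C^j[0,r_0]$ for each $j$. Suppose all $\p_s^kP$ are $O(\eps)$ in $C^j$. Then so are all $\p_s^k\omega$, and the first identity makes all $\p_s^kP$ of size $O(\eps)$ in $C^{j+1}$. Induction on $j$ finishes the proof.
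\end{proof}

\section{Global Attraction}\label{sec:4}

\subsection{Propagation of Moments}

Let $h=V_1-V_2$ be the difference of two attached solutions. On compact $s$-intervals,
\[
\mathbf a\asymp\min(\sqrt z,1),\qquad|h|\lesssim\min(\sqrt z,1),\qquad|\mathbf b|\lesssim1+z^{-1}.
\]
Since $\mathbf a>0$, Kato's inequality shows that $h_\pm$ are distributional subsolutions of \eqref{eq:h}. Define
\[
\cD\chi=\chi_s+\mathbf a\chi_{zz}-(z\chi)_z-\mathbf b\chi .
\]
For $\chi\ge0$ we then have, in integrated form,
\begin{equation}\label{Kato}
\frac{d}{ds}\int h\chi=\int h\,\cD\chi,\qquad\frac d{ds}\int h_\pm\chi\le\int h_\pm\,\cD\chi .
\end{equation}
All our test functions satisfy $\chi+z|\chi_z|\lesssim z$ and $|\cD\chi|\lesssim z^{-1/4}$ near the wall. A cutoff at $z\sim\rho$ therefore costs $O(\rho)$. At infinity, $\chi$, $\chi_z$ and $\cD\chi$ will be integrable against the function being tested, so a cutoff there costs the tail of a convergent integral. This justifies \eqref{Kato}.

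When $V_2=\bV$, condition \eqref{T} is equivalent to $\int|h(0)|\zeta<\infty$. The same equivalence holds for the positive and negative parts separately.

\begin{lemma}\label{lem:mom}
For $0\le s\le S$ we have $\int h_\pm(s)\zeta\le C\int h_\pm(0)\zeta$. The constant depends only on $S$, $\beta$, and upper and lower bounds for $V_i/\bV$. If $\int h_-(0)\zeta<\infty=\int h_+(0)\zeta$, then $\int h_+(s)\zeta=\infty$ for all $s$.
\end{lemma}

\begin{proof}
Let $\ell\asymp\zeta$ be smooth on $(0,\infty)$, equal to $B$ near $0$ and to $z^{\kappa-1}$ for large $z$. For $R\ge1$, put $\ell_R=\ell\,(1+z/R)^{-\kappa-1}$. Near the wall, $\mathbf a\ell_R''\asymp-z^{-1/4}$ dominates the other terms of $\cD\ell_R$. Hence, uniformly in $R$,
\[
-C\ell_R-Cz^{-1/4}\mathbf 1_{z\le1}\le\cD\ell_R\le C\ell_R .
\]
Apply \eqref{Kato} and Gronwall's inequality, and let $R\to\infty$. This proves the first claim. For the second, the first claim bounds $\int h_-\ell$, so that
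\[
\frac d{ds}\int h\ell_R\ge-C\int|h|\ell_R-C\ge-C\int h\ell_R-C' .
\]
Since $\int h(0)\ell_R\to\infty$ as $R\to\infty$, the same holds at time $s$.
\end{proof}

In particular, attached solutions are unique and preserve order. Under \eqref{T}, Lemma \ref{lem:mom} and Proposition \ref{prop:smooth}(i) give
\begin{equation}\label{tail}
|\phi(s,z)|\le C(s)\jb z^{1-\kappa}\qquad(s>0).
\end{equation}

\subsection{Decay of the Overshoot}

Put $p=\min(1,\kappa-1)$, so that $p>2\beta_-$.

\begin{lemma}\label{lem:over}
Let $W$ be a global attached solution satisfying \eqref{T}. Then $\sup_z\jb z^p(W-1)_+\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Let $q=(V-1)_+$, extended by zero to $z<0$. It vanishes near the wall, and $\int q\jb z^{\kappa-1}$ is locally bounded in $s$ by Lemma \ref{lem:mom}. Equation \eqref{eq:h} with $V_2=1$ gives
\begin{equation}\label{eq:q}
q_s\le\big((1+\tfrac q2)q\big)_{zz}+zq_z+2\beta_-q=\big((1+q)q_z\big)_z+zq_z+2\beta_-q .
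\end{equation}
Testing with the concave function $1+z^p$ yields
\begin{equation}\label{qL1}
\int q(1+z^p)\lesssim e^{-(1-2\beta_-)s}\to0 .
\end{equation}

Testing with $q$ yields $\frac d{ds}\|q\|_2^2+2\|q_z\|_2^2\le\|q\|_2^2$. Nash's inequality gives $2\|q\|_2^2\le\|q_z\|_2^2+C\|q\|_1^2$. Hence
\[
\tfrac d{ds}\|q\|_2^2+\|q\|_2^2+\|q_z\|_2^2\le C .
\]
So every unit interval contains a time $s'$ at which $\|q\|_\infty\lesssim\|q\|_{H^1}\le C$. Comparison with the exact solution $1+C'e^{-2\beta(s-s')}$ of \eqref{eq:W} shows that $q$ is bounded uniformly in $s$.

After removing the drift as in Proposition \ref{prop:smooth}, inequality \eqref{eq:q} is now uniformly parabolic. Local boundedness of subsolutions gives
\[
\jb z^pq(s,z)\lesssim\sup_{s-1\le s'\le s}\int q(s')(1+z^p),
\]
and \eqref{qL1} concludes the proof.
\end{proof}

\subsection{Sliding Barriers}

Consider $\widetilde W=\bW(t)+\eps(s)G(t)$, where $t=z+\sigma(s)$. The steady equation for $\bW$ gives
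\begin{equation}\label{slide}
\begin{gathered}
\cF[\widetilde W]=(\sigma'+\sigma)(\bW'+\eps G')+\eps'G+\eps\cR[G],\\
\cR[G]:=2\beta G-tG'-\widetilde W^{1/2}G''-\frac{\bW''G}{\widetilde W^{1/2}+\bV}.
\end{gathered}
\end{equation}
Let $g=g_M\ge0$ be smooth, equal to $0$ for $t\le1$ and to $t^{-M}$ for $t\ge2$. For small $|\eps|$, $\cR[g]$ is bounded and vanishes for $t\le1$. Moreover, uniformly in $\eps$,
\begin{equation}\label{Rg}
\cR[g]=(M+2\beta+o(1))\,g\qquad(t\to\infty).
\end{equation}

\begin{lemma}\label{lem:attr}
Let $W$ be a global attached solution satisfying \eqref{T}. Then $|\phi|\lesssim e^{-\delta s}$ for some $\delta>0$.
\end{lemma}

\begin{proof}
Fix $2\beta_-<M<p$ and $0<\delta<\min(1,M+2\beta)$. For $s\ge s_1$, set
\[
W^\pm=\bW(z\pm\sigma_\pm)\pm\eps g(z\pm\sigma_\pm),\qquad \eps=\eps_0e^{-\delta(s-s_1)},\qquad\sigma_\pm'+\sigma_\pm=N\eps .
\]
By \eqref{slide},
\[
\pm\cF[W^\pm]=\eps\big(N\bW'\pm N\eps g'+\cR[g]-\delta g\big).
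\]
By \eqref{Rg}, $\cR[g]-\delta g\ge cg$ for $t\ge T$, for some $T\ge2$. Choose $N$ so that $N\bW'+\cR[g]-\delta g\ge1$ on $[1,T]$. Then choose $\eps_0$ so small that $N\eps_0|g'|$ is at most $1$ on $[1,T]$ and at most $cg$ beyond. Now $\pm\cF[W^\pm]\ge0$ for all $t>0$, whatever the initial shifts and $s_1$ may be.

Choose $\sigma_+(s_1)=\sigma_0\ge2$ so that $1-\bW\le\frac12\eps_0g$ on $[\sigma_0,\infty)$. Then $W^+(s_1,z)\ge1+\frac12\eps_0(z+\sigma_0)^{-M}$. By Lemma \ref{lem:over}, this exceeds $W(s_1,z)$ if $s_1$ is large. Fix such an $s_1$.

Next, \eqref{tail} gives $W(s_1,z)\ge1-Cz^{-p}$. Choose $\sigma_1$ so large that $1-C\sigma_1^{-p}\ge\bW(2)$ and $C\sigma_1^{M-p}\le\eps_0$, and set $\sigma_-(s_1)=\sigma_1$. Then $W^-(s_1,z)\le W(s_1,z)$ for $z\ge\sigma_1$.

Both shifts stay positive and are $O(e^{-\delta s})$. Lemma \ref{lem:comp} gives $W\le W^+$ on $z\ge0$, and $W\ge W^-$ on $z\ge\sigma_-(s)$. For $z\le\sigma_-(s)$ we use $W\ge0$. Since $\bW$ is Lipschitz, the lemma follows.
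\end{proof}

The next lemma turns absolute smallness into relative smallness at the wall. It uses a shift that vanishes in finite time.

\begin{lemma}\label{lem:wall}
There are $\eps_1,C>0$, depending only on $\beta$, with the following property. If $W$ is attached and $|\phi|\le\eps\le\eps_1$ for $s_0-1\le s\le s_0$, then $|\omega(s_0,\cdot)|\le C\eps$.
\end{lemma}

\begin{proof}
Choose $N_0$ with $N_0\min_{[0,1]}\bW'\ge1$, and set
\[
\sigma=N_0\eps(s_0-s),\qquad W^\pm=\bW(z\pm\sigma)\pm N\eps B(z\pm\sigma).
\]
If $N\eps$ is small, then $W^\pm\asymp t$ for $t=z\pm\sigma\in(0,1]$. Hence $\cR[B]\ge ct^{-1/4}-C\ge1$ on an interval $(0,2z_0]$ with $z_0\le\frac14$ independent of $N$. Since $|\sigma'+\sigma|\le N_0\eps$, identity \eqref{slide} gives $\pm\cF[W^\pm]\ge(N-CN_0)\eps$ there. Take $N\ge CN_0$ such that $NB\ge1$ on $[z_0/2,2z_0]$. Then take $\eps_1$ small, so that in particular $N_0\eps_1\le z_0/2$.

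We compare $W$ with $W^+$ on $0\le z\le z_0$, and with $W^-$ on $\sigma\le z\le z_0$. The ordering at $s=s_0-1$ follows from the choice of $N_0$, and the ordering at $z=z_0$ from the choice of $N$. On the left boundaries, the smaller function vanishes. Apply Lemma \ref{lem:comp} up to any time $s<s_0$, while $\sigma>0$, and let $s\to s_0$. This gives $|\phi(s_0,z)|\le N\eps z$ for $z\le z_0$. The range $z\ge z_0$ is immediate.
\end{proof}

Combining Lemmas \ref{lem:attr} and \ref{lem:wall}, every global attached solution satisfying \eqref{T} obeys
\begin{equation}\label{prelim}
|W/\bW-1|\lesssim e^{-\delta s}\qquad(s\ge0)
\end{equation}
for some $\delta>0$. In particular, $W\asymp\bW$ uniformly in $s$.

\section{Sharp Decay Estimates}\label{sec:5}

\subsection{Weighted $L^1$ Estimates}

Let $V_1,V_2$ be global attached solutions that both obey \eqref{prelim}, and put $h=V_1-V_2$. Then $|\mathbf a-\bV|\lesssim e^{-\delta s}\bV$ and $|\mathbf b-\beta(1+\bW^{-1})|\lesssim e^{-\delta s}\bW^{-1}$. By Lemma \ref{lem:eig},
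\begin{equation}\label{err}
|\cD(e^{\lambda s}\zeta)|\lesssim e^{(\lambda-\delta)s}\jb z^{\kappa-1}.
\end{equation}

\begin{proposition}\label{prop:L1}
There are $s_1,R_0>0$ such that the following statements hold.
\begin{itemize}
\item[(i)] If $\int|h(0)|\zeta<\infty$, then for $R\ge R_0$,
\[
\int|h(s)|\zeta\lesssim e^{-\lambda s},\qquad\limsup_{s\to\infty}e^{\lambda s}\int_R^\infty|h(s)|\zeta\ud z\lesssim R^{-2}.
\]
\item[(ii)] If $\int h_-(0)\zeta<\infty$, then
\[
\liminf_{s\to\infty}e^{\lambda s}\int_0^{R_0}h_+(s)\zeta\ud z\ge e^{\lambda s_1}\Big(\frac1{16}\int h_+(s_1)\zeta-2\int h_-(s_1)\zeta\Big).
\]
\end{itemize}
\end{proposition}

\begin{proof}
\step{Step 1: Corrected weights.} Let $\ell_0\ge0$ be smooth on $(0,\infty)$, equal to $B$ near $0$ and to zero for $z\ge1$. The function $(\cD+\lambda-\delta)\ell_0$ is bounded above, vanishes for $z\ge1$, and tends to $-\infty$ at the wall, all uniformly in $s$. So for large $K$,
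\[
-\delta K\zeta+(\cD+\lambda-\delta)\ell_0\le-2\jb z^{\kappa-1}.
\]
Together with \eqref{err}, this shows that for large $s$,
\[
\cD\big(e^{(\lambda-\delta)s}(K\zeta+\ell_0)\big)\le-e^{(\lambda-\delta)s}\jb z^{\kappa-1}.
\]
Define $\chi_\pm=e^{\lambda s}\big(\zeta\pm Ne^{-\delta s}(K\zeta+\ell_0)\big)$. If $N$ and then $s_1$ are large, we have for $s\ge s_1$
\begin{equation}\label{chi}
\begin{gathered}
\cD\chi_+\le0\le\cD\chi_-,\qquad\tfrac12e^{\lambda s}\zeta\le\chi_-\le e^{\lambda s}\zeta\le\chi_+\le2e^{\lambda s}\zeta,\\
\chi_+-\chi_-\lesssim e^{(\lambda-\delta)s}\zeta,\qquad|z\p_z\chi_-|\lesssim\chi_- .
\end{gathered}
\end{equation}
By \eqref{Kato}, $\int|h|\chi_+$ is nonincreasing. With Lemma \ref{lem:mom}, this gives the first bound in (i).

\step{Step 2: Backward cutoffs.} Fix a constant $C_0\ge\sup(2\mathbf a+4\mathbf a|z\p_z\chi_-|/\chi_-)$, and put $R_0^2=2C_0$. For $s_1\le s\le S$ and $R\ge R_0$, define
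\[
t=R^{-2}\big(e^{s-S}(z^2-C_0)+C_0\big)\ge0,\qquad\Gamma=(1-t)_+^3 .
\]
With $\mathcal A=\p_s+\mathbf a\p_z^2+(2\mathbf a\,\p_z\chi_-/\chi_--z)\p_z$, we compute
\[
\mathcal At=R^{-2}e^{s-S}\big(-z^2-C_0+2\mathbf a+4\mathbf az\,\p_z\chi_-/\chi_-\big)\le0 .
\]
Since $\Gamma$ is a convex nonincreasing function of $t$, it follows that $\mathcal A\Gamma\ge0$. Therefore
\begin{equation}\label{Gam}
\cD(\Gamma\chi_-)=\Gamma\cD\chi_-+\chi_-\mathcal A\Gamma\ge0 .
\end{equation}
We have $0\le\Gamma\le1$, and $\Gamma$ has bounded support. At $s=S$ it vanishes for $z\ge R$. For fixed $(s,z)$, $\Gamma\to(1-C_0/R^2)^3$ as $S\to\infty$.

\step{Step 3: Tightness.} The weight $\chi_+-\Gamma\chi_-$ is nonnegative, and $\cD(\chi_+-\Gamma\chi_-)\le0$. Hence, for $s_1\le s'\le S$,
\[
e^{\lambda S}\int_R^\infty|h(S)|\zeta\ud z\le\int|h(s')|(\chi_+-\Gamma\chi_-)(s').
\]
As $S\to\infty$, the right side has a limit of size $O(e^{-\delta s'}+R^{-2})$, by \eqref{chi} and the first bound in (i). Letting $s'\to\infty$ completes (i).

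\step{Step 4: The lower bound.} Take $R=R_0$ and consider
\[
J(s)=\int h_+\Gamma\chi_--\int h_-\chi_+=\int h\,\Gamma\chi_--\int h_-(\chi_+-\Gamma\chi_-).
\]
Applying \eqref{Kato} to the second expression, and using \eqref{chi} and \eqref{Gam}, gives
\[
J'\ge\int h_+\cD(\Gamma\chi_-)-\int h_-\cD\chi_+\ge0 .
\]
So $e^{\lambda S}\int_0^{R_0}h_+(S)\zeta\ud z\ge J(S)\ge J(s_1)$. As $S\to\infty$ we have $\Gamma(s_1,z)\to\frac18$, and Fatou's lemma gives (ii).
\end{proof}

\subsection{The Asymptotic Profile}

\begin{proposition}\label{prop:prof}
Let $W$ be a global attached solution satisfying \eqref{T}. Then
\begin{equation}\label{point}
|\omega|\lesssim e^{-\lambda s}\jb z^{1-\kappa}\qquad(s\ge1).
\end{equation}
There is $A\in\mathbb R$ such that $e^{\lambda s}(V-\bV)\to A\bar h$ in $L^1(\zeta\ud z)$. Moreover, $e^{\lambda s}\omega-A\varphi/\bW$ tends to zero with all its $(s,r)$-derivatives, locally uniformly in $r\in[0,\infty)$.
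\end{proposition}

\begin{proof}
Take $h=V-\bV$. For $z\ge z_0$, estimate \eqref{point} follows from Propositions \ref{prop:L1}(i) and \ref{prop:smooth}(i). Near the wall, the zeroth order coefficient in \eqref{eq:phi} is $O(z^{-1})$. By Lemma \ref{lem:lin} with $\theta=\frac12$, the function $Ce^{-\lambda s}B$ is a supersolution of \eqref{eq:phi} for $z\le z_0$, if $z_0$ is small. Comparison proves \eqref{point}.

Put $H=e^{\lambda s}h$. By \eqref{point}, $|H|\lesssim\sqrt z$ near the wall. Then \eqref{Kato}, \eqref{err} and Proposition \ref{prop:L1}(i) give $\frac d{ds}\int H\zeta=O(e^{-\delta s})$. We may therefore define $A$ by
\[
\lim_{s\to\infty}\int H\zeta=A\int\bar h\zeta .
\]

Let $d=\limsup_{s\to\infty}\int|H-A\bar h|\zeta$, attained along $s_n\to\infty$. By Proposition \ref{prop:smooth}, a subsequence of $H(s_n+\cdot)-A\bar h$ converges, locally smoothly on $\mathbb R\times(0,\infty)$, to a solution $G$ of $G_s=(\cL+\lambda)G$. The bound at the wall and the tightness in Proposition \ref{prop:L1}(i) give convergence in $L^1(\zeta\ud z)$ at each time. Thus, for all $s$,
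\[
\int G(s)\zeta=0,\qquad\int|G(s)|\zeta\le d=\int|G(0)|\zeta .
\]
By Kato's inequality, $\nu=(\cL+\lambda-\p_s)|G|$ is a nonnegative measure. Testing it against $\zeta$, with the same cutoffs as in \eqref{Kato}, gives for $s<0$
\[
\int_{(s,0)\times\mathbb R_+}\zeta\ud\nu=\int|G(s)|\zeta-\int|G(0)|\zeta\le0 .
\]
Hence $|G|$ is a distributional solution for $s<0$, and so a smooth one. It vanishes somewhere at each time, because $\int G\zeta=0$. The strong maximum principle forces $G=0$ for $s<0$. Therefore $d=0$.

Since $\phi=(V+\bV)h$, we obtain $e^{\lambda s}\phi\to A\varphi$ in $L^1_{\rm loc}$. By \eqref{point} and Proposition \ref{prop:smooth}(ii), all derivatives of $e^{\lambda s}\omega$ are bounded on bounded $r$-intervals. The last assertion follows by compactness.
\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:6}

We return to the physical variables. From $\ud z=V\ud\xi=f'(r)\ud r$ we obtain
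\[
\xi=Y(s,r):=\int_0^r(1+\omega)^{-1/2}\ud r' .
\]
Under \eqref{T}, estimate \eqref{prelim} gives $Y_r\asymp1$. Writing $\rho=r-\xi$, we have
\begin{equation}\label{phys}
x^{-m}(u-u_{FS})=f'(r)\big(\sqrt{1+\omega(s,r)}-1\big)+\rho\int_0^1f''(\xi+t\rho)\ud t .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}]
(a) By Proposition \ref{prop:prof}, $e^{\lambda s}\rho\to\frac A2\int_0^\xi\varphi f'^{-2}$, with all derivatives, on bounded intervals. So $e^{\lambda s}$ times \eqref{phys} converges in the same sense to $A\Phi$. By \eqref{point}, $|\rho|\lesssim e^{-\lambda s}\xi$. Since $f''$ decays rapidly, \eqref{phys} is $O(e^{-\lambda s}\jb\xi^{1-\kappa})$ on the whole half-line. As $\kappa>1$, the convergence is uniform. Finally, $x^me^{-\lambda s}=x^{-\gamma}$.

(b) Let $h=V^{(1)}-V^{(2)}$. Lemma \ref{lem:mom} gives $h\ge0$. The strong maximum principle for $W^{(1)}-W^{(2)}$ gives $h(s_1)\not\equiv0$. Propositions \ref{prop:L1}(ii) and \ref{prop:prof} then yield $(A^{(1)}-A^{(2)})\int_0^{R_0}\bar h\zeta\ud z>0$.

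(c) Suppose instead that $|x^{-m}u-f'(\xi)|\le\eps(s):=Ce^{-\lambda s}$. Integrating in $\xi$ gives $|z-f(\xi)|\le\eps\xi$. Since $\bW'$ decays rapidly, for large $s$ we get
\[
|\phi|\le|W-f'(\xi)^2|+|\bW(f(\xi))-\bW(z)|\lesssim\eps .
\]
Lemma \ref{lem:wall} now gives \eqref{prelim} with $\delta=\lambda$.

Choose the sign of $h=\pm(V-\bV)$ so that $\int h_-(0)\zeta<\infty=\int h_+(0)\zeta$. By Lemma \ref{lem:mom}, the right side in Proposition \ref{prop:L1}(ii) is infinite. Its left side is finite because $|h|\lesssim e^{-\lambda s}$. This is a contradiction.
\end{proof}

When $m=0$, $\zeta$ is a multiple of $z$ and $\cD(e^{2s}z)=0$. The amplitude is then explicit: $A=\int(V(0)-\bV)z\big/\!\int\bar hz$.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Condition \eqref{T} holds because $M>\kappa$. Apply the parabolic operator of \eqref{eq:phi} to $e^{-\lambda s}z^{-M}$. The result is $(M-\kappa+o(1))e^{-\lambda s}z^{-M}$ as $z\to\infty$, uniformly in $s$. So this function is a supersolution on some half-line $z\ge R$. A multiple of it dominates $|\phi|$ at $s=0$ by hypothesis, and at $z=R$ by \eqref{point}. Since $\phi\to0$ at infinity, the maximum principle and \eqref{point} give
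\[
|\omega|\lesssim e^{-\lambda s}\jb z^{-M}\qquad(s\ge0).
\]

Let $\mathcal S^a$ be the class of functions satisfying $|\p_s^k\p_r^jG|\lesssim e^{-\lambda s}\jb r^{a+k}$ for all $k,j$, in the region $x\ge2$. Proposition \ref{prop:smooth}(ii) gives $\omega\in\mathcal S^{-M}$. Since $M>1$, integration gives $\rho=r-Y\in\mathcal S^0$. The rapid decay of the derivatives of $f'$ now shows that \eqref{phys} belongs to $\mathcal S^{-M}$.

The operator $\p_\xi=Y_r^{-1}\p_r$ preserves $\mathcal S^a$. The operator $\p_s|_\xi=\p_s-Y_sY_r^{-1}\p_r$ maps $\mathcal S^a$ into $\mathcal S^{a+1}$. The theorem follows from $\jb r\asymp\jb\eta$ and
\[
\p_y=\sqrt{\tfrac{m+1}2}\,x^{\frac{m-1}2}\p_\xi,\qquad x\p_x=\tfrac{m+1}2\p_s|_\xi+\tfrac{m-1}2\xi\p_\xi .\qedhere
\]
\end{proof}

\section{Adverse Pressure Gradients \& Proof of Theorem \ref{thm:3}}\label{sec:7}

\subsection{Global Solutions for $m_*<m<0$}

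\begin{proof}[Proof of Theorem \ref{thm:3}(a)]
\step{Step 1: A stationary subsolution.} Let $G>0$ be smooth on $(0,\infty)$, equal to $B$ near $0$ and to $1/z$ for large $z$. Put $\mu(z)=\min(z^{-1/4},z^{-1})$. We have $-LG\gtrsim\mu$ near the wall. The same holds near infinity, because $1+2\beta>0$. Since $-L\varphi=\lambda\varphi>0$, for large $K$ the function $\Theta=K\varphi+G$ satisfies
\[
-L\Theta\gtrsim\mu,\qquad\Theta\asymp\bW\jb z^{-1},\qquad\bV|\Theta''|+|\bW''|\Theta/\bV\lesssim\mu .
\]
For $\underline W=\bW-\eps\Theta$, we therefore have $\cR[\Theta]=-L\Theta+O(\eps\mu)$ in \eqref{slide}. Fix $\eps$ small. Then $\underline W(z-\sigma e^{-s})$ is a subsolution for every constant $\sigma>0$, and $\underline W\ge\frac12\bW$. Also $\underline W$ is increasing, since $\Theta'$ is bounded and is negative near infinity.

If $\eps_*$ is small, the hypothesis gives $W(0,\cdot)\ge\underline W$. Apply Lemma \ref{lem:comp} on $z\ge\sigma e^{-s}$ and let $\sigma\to0$. We obtain $W\ge\frac12\bW$ for as long as the attached solution exists.

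\step{Step 2: Continuation.} Suppose that the maximal attached solution exists only for $s<S<\infty$, corresponding to $x<X$. Comparison with $1+Ce^{-2\beta s}$ bounds $W$ on $[0,S)$. Thus $W_s-VW_{zz}-zW_z$ is bounded, and Lemma \ref{lem:lin} gives $W\lesssim z$ near the wall. Hence $W\asymp\bW$ on $[0,S)$.

Proposition \ref{prop:smooth} and \eqref{tail} now hold uniformly as $s\to S$. So $u$ extends smoothly to $x=X$. The trace has bounded derivatives, is comparable to $\min(y,1)$, and tends to $X^m$. It satisfies the compatibility condition, since $u_{yy}+mX^{2m-1}=uu_x+vu_y=O(y^2)$. Theorem \ref{thm:Ol} continues the solution beyond $X$. By interior Schauder theory, the continued $W$ is a classical solution across $s=S$. Proposition \ref{prop:smooth} then makes $u$ smooth across $x=X$ up to the wall. This contradicts maximality.

\step{Step 3: Small data.} Suppose $|u_{IN}-u_{FS}(1,\cdot)|\le\eps y\jb y^{-2}$. At $s=0$ we have $|z-f(\xi)|\lesssim\eps\min(\xi^2,\xi)$. Both $|W-f'(\xi)^2|$ and $|\bW(f(\xi))-\bW(z)|$ are then $O(\eps\xi^2\jb\xi^{-3})$. Hence $|\omega(0,z)|\lesssim\eps\jb z^{-1}$, which implies the required lower bound when $\eps$ is small.
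\end{proof}

\subsection{Separation for $m<m_*$}\label{sec:sep}

\begin{proof}[Proof of Theorem \ref{thm:3}(b)]
Suppose that $W$ is a global attached solution with $W(0,\cdot)\le1$. Let $\bW_*$ be the profile for $\beta_*$. Since its wall shear vanishes, $\bW_*(z)=o(z)$ as $z\to0$. Take $g=g_M$ with $M>-2\beta$. For constants $\eps,\nu>0$, set
\[
W^+=\bW_*(t)+\eps g(t),\qquad t=z+\sigma(s),\qquad\sigma=(\sigma_0+\nu)e^{-s}-\nu .
\]
The computation of \eqref{slide}, with $\bW_*$ in place of $\bW$, gives
\[
\cF[W^+]=2(\beta_*-\beta)(1-\bW_*)-\nu(\bW_*'+\eps g')+\eps\cR[g].
\]
The first term is positive, and \eqref{Rg} gives $\cR[g]\ge cg$ for $t\ge T$. Choose $\eps$ so small that the first and third terms have a sum bounded below by a positive constant on $[0,T]$. Then choose $\nu$ so small that $\cF[W^+]\ge0$ for all $t>0$. Finally, choose $\sigma_0$ so large that $W^+(0,\cdot)\ge1$.

The shift reaches zero at a finite time $S$. Lemma \ref{lem:comp} gives $W\le W^+$ for $s<S$. By continuity, $W(S,z)\le\bW_*(z)=o(z)$ near the wall. So the solution is not attached at $s=S$, a contradiction.
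\end{proof}

\appendix

\section{The Principal Eigenvalue: Proof of Lemma \ref{lem:eig}}\label{app}

\step{The bound on $\beta_*$.} Integrating \eqref{FS} gives
\[
f''(0)=\int_0^\infty(1-f')\big(f'+\beta(1+f')\big)\ud\xi .
\]
The integrand is negative if $\beta\le-\frac12$. Hence $\beta_*>-\frac12$.

\step{The eigenfunction.} In the variable $z$, the quotient in \eqref{kappa} is
\[
\frac{\int\big(\zeta'^2+\beta(\bW^{-1}-1)\bV^{-1}\zeta^2\big)E^{-1}}{\int\zeta^2\bV^{-1}E^{-1}} .
\]
Consider the space with squared norm $\int(\zeta'^2+\zeta^2/\bV)E^{-1}$ and $\zeta(0)=0$. Near the wall, $\zeta^2\lesssim z\|\zeta\|^2$ and the potential is $O(z^{-3/2})$. At infinity, the Gaussian weight gives $\int z^2\zeta^2E^{-1}\lesssim\|\zeta\|^2$. So the potential term and the denominator are compact forms, and a nonnegative minimizer exists. It solves
\begin{equation}\label{ode}
(\cL^*+\lambda)\zeta=\bV\zeta''-z\zeta'+\big(\kappa-1-\beta(\bW^{-1}-1)\big)\zeta=0,
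\end{equation}
and it is positive on $(0,\infty)$ by ODE uniqueness. The other two eigenvalue equations follow from \eqref{conj}.

Near the wall, $(E^{-1}\zeta')'=O(z^{-3/2})\zeta$. Starting from $\zeta=O(\sqrt z)$, two iterations show that $\zeta'$ has a finite limit. By Gronwall's inequality this limit is nonzero. At infinity, \eqref{ode} is Hermite's equation up to coefficients with Gaussian decay. Standard asymptotic integration gives a basis of solutions that behave like $z^{\kappa-1}$ and $Ez^{-\kappa}$, the first with logarithmic derivative $O(1/z)$. The second has infinite norm. This proves the bounds on $\zeta$ and $\zeta'$, and \eqref{ode} gives the bound on $\zeta''$.

\step{The inequality $\lambda>1$.} Differentiating the steady equation gives $L\bW'=-\bW'$. The operator $L$ is formally symmetric with weight $E/\bV$. Green's formula for $\bW'$ and $\varphi$ yields
\[
(1-\lambda)\int\frac{\bW'\zeta}{\bV}=-\bW'(0)\varphi'(0)<0 .
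\]

\step{The bounds on $\kappa$.} For $a\ge1$, pair $(\cL+\lambda)\bar h=0$ with $z^a$. The boundary terms vanish, and we obtain
\begin{equation}\label{pair}
(\kappa-1-a)\int\bar hz^a=\int\frac{\bar hz^{a-2}}{\bW}\Big(\beta z^2(1-\bW)-a(a-1)\bV^3\Big).
\end{equation}
Taking $a=1$ shows that $\kappa-2$ has the sign of $\beta$.

Now let $\beta>0$, and write $w=f'(\xi)$. Multiply \eqref{FS} by $f''$ and integrate from $\xi$ to $\infty$. This gives
\[
f''^2\ge2\beta\int_w^1(1-t^2)\ud t\ge\tfrac43\beta(1-w)^2 .
\]
Since $\ud f=w\ud w/f''$, the Cauchy-Schwarz inequality gives
\[
\beta f^2\le\frac34\Big(\int_0^w\frac{t\ud t}{1-t}\Big)^2\le\frac{w^4}{4(1-w)} .
\]
Therefore $\beta z^2(1-\bW)\le\frac14\bV^4(1+\bV)<\frac12\bV^3$. Take $a=\frac{1+\sqrt3}2$, so that $a(a-1)=\frac12$. The right side of \eqref{pair} is then negative, and $\kappa<1+a=\frac{3+\sqrt3}2$. \qed

\begin{thebibliography}{99}

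\bibitem{CL} K.~K. Chen and P.~A. Libby. Boundary layers with small departures from the Falkner-Skan profile. \emph{J. Fluid Mech.} 33 (1968).

\bibitem{DM} A.-L. Dalibard and N. Masmoudi. Separation for the stationary Prandtl equation. \emph{Publ. Math. IH\'ES} 130 (2019).

\bibitem{DGIM} K.~G. Duong, T.-E. Ghoul, S. Iyer and Y. Maekawa. Boundary-layer separation beyond the square-root law. arXiv:2610.01689.

\bibitem{FM} P.~C. Fife and J.~B. McLeod. The approach of solutions of nonlinear diffusion equations to travelling front solutions. \emph{Arch. Ration. Mech. Anal.} 65 (1977).

\bibitem{GZ} C. Gao and C. Zhao. Sharp asymptotic behavior of the steady pressure-free Prandtl system. arXiv:2504.11870.

\bibitem{Hartman} P. Hartman. \emph{Ordinary Differential Equations}. Wiley, 1964.

\bibitem{Hastings} S.~P. Hastings. Reversed flow solutions of the Falkner-Skan equation. \emph{SIAM J. Appl. Math.} 22 (1972).

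\bibitem{IK} R. Iglisch and F. Kemnitz. \"Uber die in der Grenzschichttheorie auftretende Differentialgleichung $f'''+ff''+\beta(1-f'^2)=0$ f\"ur $\beta<0$ bei gewissen Absauge- und Ausblasegesetzen. In \emph{50 Jahre Grenzschichtforschung}, Vieweg, 1955.

\bibitem{IyerBl} S. Iyer. On global-in-$x$ stability of Blasius profiles. \emph{Arch. Ration. Mech. Anal.} 237 (2020).

\bibitem{IyerFS} S. Iyer. Stability of the favorable Falkner-Skan profiles for the stationary Prandtl equations. arXiv:2403.07791.

\bibitem{JLY} H. Jia, Z. Lei and C. Yuan. Sharp asymptotic stability of Blasius profile in the steady Prandtl equation. arXiv:2408.13747.

\bibitem{Krylov} N.~V. Krylov. Boundedly inhomogeneous elliptic and parabolic equations in a domain. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 47 (1983).

\bibitem{Lieberman} G.~M. Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.

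\bibitem{MMP} P. Michel, S. Mischler and B. Perthame. General relative entropy inequality: an illustration on growth models. \emph{J. Math. Pures Appl.} 84 (2005).

\bibitem{OS} O.~A. Oleinik and V.~N. Samokhin. \emph{Mathematical Models in Boundary Layer Theory}. Chapman \& Hall/CRC, 1999.

\bibitem{Serrin} J. Serrin. Asymptotic behaviour of velocity profiles in the Prandtl boundary layer theory. \emph{Proc. Roy. Soc. London Ser. A} 299 (1967).

\bibitem{SWZ} W. Shen, Y. Wang and Z. Zhang. Boundary layer separation and local behavior for the steady Prandtl equation. \emph{Adv. Math.} 389 (2021).

\bibitem{WZreg} Y. Wang and Z. Zhang. Global $C^\infty$ regularity of the steady Prandtl equation with favorable pressure gradient. \emph{Ann. Inst. H. Poincar\'e C} 38 (2021).

\bibitem{WZ} Y. Wang and Z. Zhang. Asymptotic behavior of the steady Prandtl equation. \emph{Math. Ann.} 387 (2023).

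\end{thebibliography}

\end{document}
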